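\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{On Knots with Infinitely Many Keen Weakly Reducible Bridge Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bridge sphere is keen weakly reducible if it has exactly one weak reducing pair of disks. For every $m\geq 5$, we construct infinitely many hyperbolic knots of bridge number $m$, each of which has a keen weakly reducible $b$-bridge sphere for \emph{every} $b\geq m$. None of these spheres is topologically minimal. Those with $b>m$ are unperturbed, weakly reducible and non-minimal, which answers a question of Lee. We also show that a bridge sphere with finitely many weak reducing pairs has at most one.
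\end{abstract}

\maketitle

\section{Introduction}

Let a sphere $\Sigma$ divide $S^3$ into balls $V_+$ and $V_-$. If a link $L$ meets each $V_\pm$ in a trivial tangle $\tau_\pm$ with $b$ strands, then $\Sigma$, punctured by $L$, is a \emph{$b$-bridge sphere} for $L$. A \emph{weak reducing pair} consists of a compressing disk in $V_+\setminus L$ and a compressing disk in $V_-\setminus L$ with disjoint boundaries. The sphere is \emph{keen weakly reducible} if it has exactly one such pair up to isotopy. Its disk complex is then contractible, so it is not topologically minimal in the sense of Bachman \cite{Bachman}, and it is also unperturbed \cite[Section 5 and Proposition 2.1]{PR}.

Keen weakly reducible Heegaard surfaces of every genus $g\geq 3$ were constructed by E \cite{E}. Pongtanapaisan and Rodman \cite{PR} proved that infinitely many links have keen weakly reducible bridge spheres. Their examples are $b$-component links in $b$-bridge position, with $b\geq 4$. Ido, Jang and Kobayashi \cite{IJK} extended this existence theorem to bridge surfaces of arbitrary genus and distance, and showed that a $3$-bridge sphere is never keen weakly reducible. Both papers build a new link for each bridge surface.

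Less is known about the bridge spheres of one fixed knot. Jang, Kobayashi, Ozawa and Takao \cite{JKOT} found knots with unperturbed bridge spheres of arbitrarily high bridge number, but their spheres are strongly irreducible. Lee \cite{Lee} obtained weakly reducible ones by taking connected sums, and asked whether a prime knot can have an unperturbed, weakly reducible, non-minimal bridge sphere \cite[Question 1.3]{Lee}. A keen weakly reducible $b$-bridge sphere yields an essential sphere with $2b-4$ punctures \cite[Section 2]{PR}. Nogueira \cite{Nogueira} showed that a hyperbolic knot can have essential spheres with arbitrarily many punctures, so this does not bound $b$.

We show that one knot can have keen weakly reducible bridge spheres for all the values of $b$ that its bridge number allows.

\begin{thm}\label{thm:main}
For every $m\geq 5$ there exist infinitely many hyperbolic knots of bridge number $m$, each of which has a keen weakly reducible $b$-bridge sphere for every $b\geq m$.
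\end{thm}

Since hyperbolic knots are prime, this answers Lee's question (Corollary \ref{cor:lee}). We have not been able to decide whether Theorem \ref{thm:main} holds for $m=4$. There we prove only the following, which together with Theorem \ref{thm:main} and \cite{IJK} shows that a hyperbolic knot can have a keen weakly reducible $b$-bridge sphere exactly when $b\geq 4$.

\begin{thm}\label{thm:four}
There exist infinitely many hyperbolic knots of bridge number four with a keen weakly reducible $4$-bridge sphere.
\end{thm}

One might next look for surfaces with exactly $k$ weak reducing pairs, where $2\leq k<\infty$. E and Zhang \cite{EZ} studied such Heegaard surfaces and left their existence open. There are none.

\begin{thm}\label{thm:count}
The number of weak reducing pairs of a bridge sphere is zero, one or infinite. The same holds for a Heegaard surface of genus at least three in a closed orientable $3$-manifold.
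\end{thm}

The spheres in Theorem \ref{thm:main} are obtained from one another by spinning along a torus that meets the knot twice. This is the idea behind Heegaard splittings of the form $H+nK$; see \cite{MSS}. The main work is to control all compressing disks of all the spun spheres at once, using an annulus that the spinning does not move.

In Section 2 we fix conventions and prove Theorem \ref{thm:count}. In Section 3 we define belted positions, spin them, and construct the knots. In Section 4 we study how compressing disks cross the belt and deduce keenness. In Section 5 we show that the knots are hyperbolic and prove Theorems \ref{thm:main} and \ref{thm:four}.

\section{Consequences of having finitely many weak reducing pairs}

\subsection{Tangles and Caps}
A \emph{tangle} $(M,\tau)$ will mean either a trivial tangle in a ball, or $S^2\times I$ with at least four vertical arcs and possibly some boundary-parallel arcs added near the boundary. In both cases $M\setminus\tau$ is irreducible with free fundamental group, and the meridians of different strands are nonzero and distinct up to sign in homology.

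A curve on a punctured sphere is \emph{trivial}, \emph{peripheral} or \emph{essential} according as the smaller of the numbers of punctures on its two sides is zero, one or at least two. A \emph{compressing disk} is a disk in $M\setminus\tau$ with nontrivial boundary. Its boundary is then essential and determines it up to isotopy. In a ball, both ends of a strand lie on the same side of a compressing disk. A \emph{cap} is a compressing disk that cuts off a ball containing one unknotted strand. This ball meets $\partial M$ in a twice-punctured disk.

The \emph{disk set} of a tangle is the set of boundaries of its compressing disks, and a curve is \emph{disk-busting} if it crosses each of them essentially. Unless stated otherwise, distance is measured in the curve graph of the punctured sphere. To put several curves in minimal position simultaneously we use hyperbolic geodesics, taking parallel copies of any that coincide.

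\subsection{Eyeglass Twists}
The next proof uses the eyeglass twists of Freedman and Scharlemann \cite{FS}. For Heegaard surfaces it is close to the work of Kim \cite{Kim}, who showed that the compressing disks of a critical Heegaard surface have infinite orbits under the symmetries of the splitting.

\begin{proof}[Proof of Theorem \ref{thm:count}]
If $b\leq 2$, there is at most one compressing disk on each side. So let $b\geq 3$, suppose that there are finitely many weak reducing pairs, and let $(D_+,D_-)$ be one of them. Let $\Delta_\pm\subset\Sigma$ be disjoint disks bounded by $\partial D_\pm$.

Suppose that $\Delta_+$ has at least four punctures. The tangle that $D_+$ cuts off has a cap with boundary in $\Delta_+$, and the annulus between this boundary and $\partial D_+$ has at least two punctures. Band sums of the cap with $D_+$ along arcs in that annulus give infinitely many compressing disks disjoint from $D_-$, a contradiction. The same applies to $\Delta_-$. So both $\Delta_\pm$ are twice-punctured, and the annulus $X$ between them has $2b-4\geq 2$ punctures. In particular, no weak reducing pair has parallel boundaries.

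Let $c\subset X$ be a curve that cobounds an unpunctured pair of pants with $\partial D_+$ and $\partial D_-$, and consider the product of Dehn twists
\[
g=T_c\,T_{\partial D_+}^{-1}\,T_{\partial D_-}^{-1}.
\]
The union of the pair of pants with $D_+$, pushed into $V_+$, is an annulus that joins $c$ to $\partial D_-$ and misses $L$. Twisting along this annulus and along $D_+$ extends $g$ over $(V_+,\tau_+)$. Symmetrically, $g$ extends over $(V_-,\tau_-)$. Hence $g$ permutes the weak reducing pairs, and a positive power of $g$ fixes them all.

A curve fixed by a positive power of a multitwist misses the twisting curves \cite[Lemma 4.2]{Ivanov}. So every disk of every pair misses $\partial D_+$, $\partial D_-$ and all choices of $c$. These choices fill $X$, because they are permuted by a pure pseudo-Anosov map of $X$. Therefore every disk of every pair has boundary $\partial D_+$ or $\partial D_-$. Neither curve bounds on both sides, so $(D_+,D_-)$ is the only pair.

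Now consider a Heegaard surface of genus at least three with finitely many pairs. By \cite[Lemma 4.1]{EZ}, the two curves of any pair are non-isotopic and non-separating, and their union separates. They cut the surface into two pieces of positive genus, each bounded by $\partial D_+\cup\partial D_-$. The last two paragraphs apply with $X$ equal to each piece in turn.
\end{proof}

\section{Setting}

Suppose that $D_\pm\subset V_\pm$ are caps whose twice-punctured disks $\Delta_\pm$ are disjoint. Throughout the paper, $\alpha_\pm$ is the strand cut off by $D_\pm$, and $\tau'_\pm=\tau_\pm\setminus\alpha_\pm$. We write $\Sigma_\pm$ for the punctured boundary of $(V_\pm,\tau'_\pm)$, that is, for $\Sigma$ with the two punctures in $\Delta_\pm$ forgotten. The $2b-4$ punctures outside $\Delta_+\cup\Delta_-$ are called \emph{free}.

\subsection{Belted Positions}
Regard $S^3$ as the unit sphere in $\mathbb{C}^2$ with coordinates $(z,w)$. Put $\theta=\arg w$, $\Sigma=\{\operatorname{Im}w=0\}$ and $V_\pm=\{\pm\operatorname{Im}w\geq 0\}$. The solid tori
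\[
N=\{|w|\leq \tfrac12\},\qquad U=\{|w|\geq \tfrac12\}
\]
cut $\Sigma$ into three pieces. One is the annulus $A=\Sigma\cap N$, which we call the \emph{belt}. The others are meridian disks of $U$, namely $Y_-$ at $\theta=0$ and $Y_+$ at $\theta=\pi$. Put
\[
P_\pm=U\cap V_\pm,\qquad N_\pm=N\cap V_\pm,\qquad G_\pm=P_\pm\cap N_\pm .
\]
Then $P_\pm$ is a ball with boundary $Y_-\cup G_\pm\cup Y_+$, and $N_\pm$ is a product region between the annuli $G_\pm$ and $A$, pinched along their common boundary.

\begin{defn}\label{def:belted}
A link $L$ is in \emph{belted position} if the following hold for both signs.
\begin{enumerate}
\item $L\cap P_\pm$ is a trivial tangle with exactly one endpoint on $G_\pm$ and at least two endpoints on each of $Y_+$ and $Y_-$.
\item $L\cap N_\pm$ consists of three arcs. Two of them, $\alpha_\pm$ and $\beta_\pm$, are cut off by disjoint caps $D_\pm, E_\pm\subset N_\pm$ with boundaries in $A$. The third is vertical in some product structure on $N_\pm$. The twice-punctured disks $\Delta_+,\Delta_-\subset A$ of $D_+,D_-$ are disjoint.
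\end{enumerate}
\end{defn}

Deleting $\alpha_\pm$ and $\beta_\pm$ from $\tau_\pm$ leaves a copy of the tangle in $P_\pm$, with $A$ in the role of $G_\pm$. So $\Sigma$ is a bridge sphere and $(D_+,D_-)$ is a weak reducing pair. The belt has five punctures. We denote the free one by $y$.

Let $A_\pm$ be the belt regarded as a subsurface of $\Sigma_\pm$. It is an annulus with three punctures. Form the graph whose vertices are the isotopy classes of essential curves and essential arcs in $A_\pm$, where arcs have their endpoints on $\partial A$. Join two vertices when they have representatives meeting in at most two points, and let $d_\pm$ be the distance in this graph. Replacing each arc by an essential boundary component of a neighborhood of its union with $\partial A$ gives a quasi-isometry to the curve graph of $A_\pm$. Hence, by Masur and Minsky \cite[Proposition 4.6]{MM}, the orbits of a pseudo-Anosov map of $A_\pm$ go to infinity in the metric $d_\pm$.

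\begin{defn}
A belted position is \emph{tight} if the following also hold for both signs.
\begin{enumerate}\setcounter{enumi}{2}
\item The curve $\partial Y_\pm$ is disk-busting for the tangle in $P_\pm$.
\item $d_\pm(\partial D_\mp,\partial E_\pm)\geq 5$.
\end{enumerate}
\end{defn}

\subsection{Spinning}

\begin{prop}\label{prop:spin}
A link in tight belted position with $b$ bridges is isotopic to a link in tight belted position with $b+1$ bridges.
\end{prop}

\begin{proof}
Take a thin collar of $\partial U$ in $U$, with coordinates $\arg z$, $\theta$, and a depth $t\in[0,1]$ that vanishes on $\partial U$. We may assume that $L$ meets the collar in two arcs along which only $t$ varies. They lie at angles $\theta_+\in(0,\pi)$ and $\theta_-\in(\pi,2\pi)$. Let $h$ be the homeomorphism of $S^3$ that fixes $N$, adds $\pi t$ to $\theta$ in the collar, and adds $\pi$ to $\theta$ in the rest of $U$. It is isotopic to the identity.

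We claim that $h(L)$ is in tight belted position. Conditions (2) and (4) are unchanged. Each of the two arcs in the collar now crosses $\Sigma$ once, one in $Y_+$ and the other in $Y_-$, so there are two more punctures. It remains to show that the tangle in $P_\pm$ is trivial and satisfies (3). By symmetry we treat only $P_+$.

The part of the collar in $P_+$ is a circle times the rectangle $0\leq t\leq 1$, $0\leq\theta\leq\pi$. The tangle $h(L)\cap P_+$ has three parts:
\begin{itemize}
\item a rotated copy of the old tangle in $P_-$, whose face $Y_-$ now lies in $Y_+$;
\item an arc $\nu$ in the collar that continues the endpoint on $G_-$ of this copy to a point of $Y_-$;
\item an arc $\mu$ in the collar from $G_+$ to $Y_+$.
\end{itemize}
The arcs $\mu$ and $\nu$ project to disjoint parallel segments in the rectangle, and $\mu$ cuts off the corner $(t,\theta)=(0,\pi)$. The triangle at this corner shows that $\mu$ is parallel, in the complement of the other strands, to an arc of $\partial P_+$ that crosses $\partial Y_+$ once. If we delete $\mu$, the collar becomes a product in which $\nu$ is vertical. What remains is therefore a copy of the old tangle in $P_-$, and $\partial Y_+$ corresponds to the old curve $\partial Y_-$. In particular, $h(L)\cap P_+$ is trivial.

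Suppose that a compressing disk for $h(L)\cap P_+$ misses $\partial Y_+$. Its boundary bounds a disk in $\partial P_+$ that lies on one side of $\partial Y_+$. This disk contains at most one end of $\mu$, and hence contains neither. So the compressing disk is still a compressing disk after $\mu$ is deleted. This contradicts condition (3) for the old tangle in $P_-$.
\end{proof}

\subsection{The Family of Knots}
Fix an odd prime $p$. A \emph{$p$-coloring} of a link is a homomorphism from its group to the dihedral group of order $2p$ that sends meridians to reflections. The trivial link with $m$ components has $p^m$ colorings, and a link in $b$-bridge position has at most $p^b$.

We will change links by regluing along a transverse sphere, that is, by inserting a braid in a collar of the sphere. Inserting the $p$th power of a half twist preserves the number of colorings. It also merges two components, provided that the two strands belong to different components. Call a mapping class of the punctured sphere \emph{neutral} if it is represented by a pure braid that acts trivially on the finite set of colorings of its endpoints. The neutral classes form a subgroup of finite index. Regluing by one changes neither the number of components nor the number of colorings.

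\begin{lem}\label{lem:far}
Let $\mathcal{D}$ be the disk set of a trivial tangle with at least three strands, let $c$ be an essential curve on its boundary, and let $\Lambda$ be a finite index subgroup of the mapping class group of the punctured boundary. Then the distance from $c$ to $g(\mathcal{D})$ is unbounded as $g$ ranges over $\Lambda$.
\end{lem}

\begin{proof}
For every $k\geq 3$ there are $k$-bridge spheres of arbitrarily high distance \cite{IS}. So there are curves arbitrarily far from $\mathcal{D}$. Since $\Lambda$ has finitely many orbits of curves, every curve is within a bounded distance of the orbit $\Lambda c$.
\end{proof}

\begin{prop}\label{prop:family}
For each $m\geq 5$ and each odd prime $p$, there is a knot $K_{m,p}$ with $p^m$ colorings that is in tight belted position with $m$ bridges. Moreover, $\partial Y_\pm$ has distance at least three from the disk set of the tangle in $P_\pm$.
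\end{prop}

\begin{proof}
Place in $P_+$ a trivial tangle with $m-2$ strands, having one endpoint on $G_+$, two on $Y_-$ and $2m-7$ on $Y_+$. Add three arcs in $N_+$ as in Definition \ref{def:belted}, and double across $\Sigma$. Let $D_-$ be the mirror image of $E_+$, and let $E_-$ be the mirror image of $D_+$. The result is the trivial link with $m$ components, in belted position.

Two operations preserve belted positions.
\begin{enumerate}
\item[(a)] Reglue the tangle in $P_\pm$ by any mapping class of $\partial P_\pm$.
\item[(b)] Take a homeomorphism of $A$ that permutes the punctures, fixes $\partial A\cup\Delta_\pm$ pointwise, and is isotopic to the identity rel $\partial A$ when punctures are ignored. Extend it over $N_\pm$ fixing $G_\pm$, and replace the arcs and caps in $N_\pm$ by their images.
\end{enumerate}

First we make the link connected, using $p$th powers of half twists. Apply (b) in $N_+$, with a half twist that exchanges $y$ and a puncture of $\Delta_-$. Then apply (b) in $N_-$, with a half twist that exchanges $y$ and a puncture of $\Delta_+$. Now there are $m-2$ components, and all of them meet $\partial P_+$. Merge them by applying (a) a total of $m-3$ times. We obtain a knot with $p^m$ colorings.

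Next, choose a pseudo-Anosov map of $A_\pm$. After an isotopy, and after composing with twists about $\partial A$, it is a homeomorphism as in (b). Some power of it is neutral in $\Sigma$. Applying a high power of that power in $N_\pm$ achieves condition (4), since it moves $\partial E_\pm$ and leaves $\partial D_+$ and $\partial D_-$ as they were. Finally, as $m-2\geq 3$, Lemma \ref{lem:far} provides neutral classes of $\partial P_\pm$ for which (a) achieves the last assertion. This implies condition (3).
\end{proof}

\begin{prop}\label{prop:family4}
For each odd prime $p$, there is a knot $K_{4,p}$ with $p^4$ colorings that is in $4$-bridge position and has caps $D_\pm$ with $\Delta_+\cap\Delta_-=\emptyset$, such that $\partial D_\mp$ has distance at least four in $\Sigma_\pm$ from the disk set of $\tau'_\pm$.
\end{prop}

\begin{proof}
Start with the standard $4$-bridge position of the trivial link with four components, and take caps $D_\pm$ for two different components. We may reglue $V_\pm$ by any homeomorphism of $\Sigma$ that fixes $\Delta_\pm$ pointwise. Two $p$th powers of half twists on the upper side merge the three components that miss $\Delta_+$, and one on the lower side produces a knot. The neutral classes that fix $\Delta_\pm$ induce a finite index subgroup of the mapping class group of $\Sigma_\pm$. Apply Lemma \ref{lem:far} on each side.
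\end{proof}

\section{How Compressing Disks Meet the Belt}

We begin with a standard outermost arc argument, which is also the starting point in \cite{EZ,IJK}.

\begin{lem}\label{lem:wave}
Let $D$ be a cap for a strand $\alpha$ of a tangle $(M,\tau)$, with twice-punctured disk $\Delta$. Let $D'$ be a compressing disk for the same boundary sphere, not isotopic to $D$, with $\partial D'$ and $\partial D$ in minimal position. Then $(M,\tau\setminus\alpha)$ has a compressing disk whose boundary $\gamma$ has one of the following forms.
\begin{enumerate}
\item[(i)] $\gamma=\omega$, where $\omega=\partial D'$ misses $\Delta$.
\item[(ii)] $\gamma$ is the union of an arc of $\partial D$ and an arc $\omega\subset\partial D'$ that meets $\Delta$ only in its endpoints.
\end{enumerate}
\end{lem}

\begin{proof}
Remove the circles of $D\cap D'$ by irreducibility. If $D\cap D'=\emptyset$, then $\partial D'$ lies outside $\Delta$ and is not parallel to $\partial D$, so (i) holds. Otherwise, take an outermost subdisk of $D'$, and let $\omega$ be its arc on $\partial D'$. Its union with a subdisk of $D$ is a disk in $M\setminus\tau$. If $\omega$ lay in $\Delta$, it would separate the two punctures of $\Delta$, and this disk would be bounded by a meridian. So $\omega$ lies outside $\Delta$. By minimal position it has punctures on both sides in the complement of $\Delta$, so (ii) holds.
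\end{proof}

The next definition and proposition apply to any bridge sphere with $b\geq 3$ and with caps $D_\pm$ such that $\Delta_+\cap\Delta_-=\emptyset$.

\begin{defn}
A \emph{window} is a disk $Z\subset\Sigma$ such that, for one of the two signs, $Z$ misses $\Delta_\mp$ and $\partial Z$ meets the boundary of some compressing disk of $\tau'_\pm$ in at most two points.
\end{defn}

\begin{prop}\label{prop:windows}
If $\Sigma$ is not keen weakly reducible, then the free punctures can be covered by at most two windows.
\end{prop}

\begin{proof}
If some compressing disk of $\tau'_\pm$ misses $\Delta_\mp$, then the complement of a thin neighborhood of $\Delta_\mp$ is a window containing all the free punctures. So assume that $\partial D_\mp$ is disk-busting for $\tau'_\pm$, for both signs.

Let $(D'_+,D'_-)$ be a second weak reducing pair, and put the four boundary curves in minimal position. Say that $D'_+\neq D_+$. Lemma \ref{lem:wave} gives $\omega_+\subset\partial D'_+$ and a curve $\gamma_+$ in the disk set of $\tau'_+$. Since $\gamma_+$ crosses $\partial D_-$, so does $\omega_+$. Hence $D'_-\neq D_-$, and in the same way we obtain $\omega_-\subset\partial D'_-$ and $\gamma_-$, with $\omega_-$ crossing $\partial D_+$.

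Let $\omega^0_\pm$ be the smallest subarc of $\omega_\pm$ that contains $\omega_\pm\cap\Delta_\mp$. If $\omega_\pm$ is a closed curve, put $\omega_\pm^0=\omega_\pm$. Set
\[
\Gamma_+=\Delta_-\cup\omega^0_+,\qquad \Gamma_-=\Delta_+\cup\omega^0_-.
\]
These sets are compact and connected. They are disjoint, because $\omega^0_\pm$ misses $\Delta_\pm$ and $\partial D'_+$ misses $\partial D'_-$. Choose thin disjoint regular neighborhoods of them, containing no free punctures. Let $Z_\pm$ be the closure of the complementary component of the neighborhood of $\Gamma_\pm$ that contains $\Gamma_\mp$. It is a disk, and it misses $\Delta_\mp$. The set $\gamma_\pm\setminus\Gamma_\pm$ is empty or is a single open arc, so $\partial Z_\pm$ meets $\gamma_\pm$ in at most two points. Thus $Z_+$ and $Z_-$ are windows.

The disk $\Sigma\setminus Z_+$ contains $\Gamma_+$ and misses the neighborhood of $\Gamma_-$, so it lies in $Z_-$. Hence $Z_+\cup Z_-=\Sigma$.
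\end{proof}

We now return to belted positions. The following lemma is a version, for tangles, of a fact about compressible holes due to Masur and Schleimer \cite{MS}. Its bound does not depend on the number of bridges.

\begin{lem}\label{lem:bounded}
Suppose that $L$ is in tight belted position. Let $D$ be a compressing disk of $\tau'_\pm$ whose boundary is in minimal position with $\partial A$ in $\Sigma_\pm$. Then some component of $\partial D\cap A$ is within $d_\pm$-distance two of $\partial E_\pm$.
\end{lem}

\begin{proof}
We treat the upper side and write $E=E_+$. First, observe that
\begin{equation}\tag{$*$}
\text{$E$ is the only compressing disk of $\tau'_+$ that misses $\partial A$.}
\end{equation}
Indeed, Lemma \ref{lem:wave} would turn any other into a compressing disk of $\tau'_+\setminus\beta_+$ that misses $\partial Y_+$, contrary to condition (3).

So we may assume that $\partial D\cap A$ consists of $\ell\geq 1$ essential arcs, which we call the \emph{sides} of $D$. We prove the following by induction on $\ell$.

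\textbf{Claim:} If $\ell=1$, the side can be made disjoint from $\partial E$. If $\ell\geq 2$, at least two sides are within distance two of $\partial E$.

Put $\partial D$ in minimal position with $\partial E$ as well, and remove the circles of $D\cap E$. If $D\cap E=\emptyset$, the claim is clear. Otherwise, an outermost subdisk of $E$ meets $\partial E\subset A$ in an arc $\delta$. Surgery on $D$ along this subdisk gives disks $D_1$ and $D_2$. They are compressing disks, by minimal position, and each can be isotoped off $D$. So neither is $E$, and by $(*)$ both cross $\partial A$ essentially. It follows that the ends of $\delta$ lie on different sides of $D$. Hence $\ell\geq 2$, and each $\partial D_i$ meets $A$ in fewer than $\ell$ arcs.

The curve $\partial A$ cuts $\partial D_i$ into arcs. All of them come from $\partial D$, except for the one containing $\delta$, and so only this exceptional arc can form a bigon with $\partial A$. Removing such a bigon merges the two adjacent arcs into a new exceptional arc and changes no other arc. Therefore, once $D_i$ is in minimal position, all but at most one of its sides are sides of $D$. The sides inherited by $D_1$ and by $D_2$ are different.

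If some $D_i$ now has just one side, then that side is disjoint from $\partial E$ by induction, and it is disjoint from the sides of $D$ up to isotopy. So every side of $D$ is within distance two of $\partial E$. Otherwise, by induction, each $D_i$ has two sides within distance two of $\partial E$, and at least one of the two is a side of $D$. This proves the claim.
\end{proof}

\begin{cor}\label{cor:off}
Suppose that $L$ is in tight belted position. Let $q$ be an essential curve in $\Sigma_\pm$ that misses $\partial D_\mp$ and meets some compressing disk of $\tau'_\pm$ in at most two points. Then $q$ can be isotoped into $Y_+$ or $Y_-$. In particular, $\partial D_\mp$ is disk-busting for $\tau'_\pm$.
\end{cor}

\begin{proof}
If not, then in minimal position $q\cap A$ has a component that is essential in $A_\pm$. This component is within distance one of $\partial D_\mp$, and within distance one of the arc or curve given by Lemma \ref{lem:bounded}. So $d_\pm(\partial D_\mp,\partial E_\pm)\leq 4$, contrary to condition (4). For the last assertion, take $q$ parallel to $\partial D_\mp$.
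\end{proof}

\begin{prop}\label{prop:keen}
The bridge sphere of a tight belted position is keen weakly reducible. So is the $4$-bridge sphere of $K_{4,p}$.
\end{prop}

\begin{proof}
In a tight belted position, sort the free punctures into three classes: those in $Y_+$, those in $Y_-$, and $y$. Suppose that a window $Z$ contains punctures from two classes. The two punctures of $\Delta_\mp$ lie outside $Z$, so $\partial Z$ is essential in $\Sigma_\pm$. Neither side of $\partial Z$ contains only punctures of $Y_+$ or only punctures of $Y_-$. This contradicts Corollary \ref{cor:off}. Hence two windows cannot cover all three classes, and Proposition \ref{prop:windows} applies.

For $K_{4,p}$, suppose that a window contains two free punctures. Its boundary is essential in $\Sigma_\pm$, misses $\partial D_\mp$, and meets a curve of the disk set of $\tau'_\pm$ at most twice. Two essential curves that meet twice cut the sphere into four disks, one of which contains at least two of the six punctures, so they are within distance two. Thus $\partial D_\mp$ is within distance three of the disk set, contrary to Proposition \ref{prop:family4}. Hence two windows cannot cover all four free punctures.
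\end{proof}

\section{Non-topologically minimal bridge spheres of hyperbolic knots}

\subsection{Essential Tori}
We call an annulus in a tangle \emph{boundary parallel} if it is parallel, in the complement of the strands, into the boundary spheres.

\begin{lem}\label{lem:annuli}
Let $H$ be a disjoint union of incompressible annuli in a tangle, none of them boundary parallel. If a boundary sphere has a compressing disk, then it has one disjoint from $H$.
\end{lem}

\begin{proof}
Choose a compressing disk that meets $H$ in the fewest components. By the usual innermost circle and outermost arc surgeries, every component of intersection is a spanning arc of an annulus. If there is one, then an outermost subdisk of the compressing disk boundary compresses an annulus to a disk that misses $H$. This disk has nontrivial boundary, because the annulus is incompressible and is not boundary parallel.
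\end{proof}

Let $K$ be a knot in $b$-bridge position, $b\geq 4$, with caps $D_\pm$ as in Section 3. Suppose that $\partial D_\mp$ is disk-busting for $\tau'_\pm$, for both signs. We realize $\Sigma_\pm$ in $S^3$ by replacing $\Delta_\pm\subset\Sigma$ with $D_\pm$, and we let $F$ be the sphere obtained by making both replacements. After pushing the three spheres apart, they divide $S^3$ as
\[
S^3=B_+\cup_{\Sigma_+}Q_+\cup_F Q_-\cup_{\Sigma_-}B_-.
\]
Here $B_\pm$ is a ball containing $\tau'_\pm$. The region $Q_\pm$ is a product $S^2\times I$ containing $2b-4$ vertical arcs and the arc $\alpha_\mp$, which is parallel into $\Sigma_\pm$. Put $Q=Q_+\cup Q_-$. Once $\alpha_\mp$ is deleted, $\Sigma_\pm$ has no compressing disk in $Q$. So by Lemma \ref{lem:wave}, the only compressing disk for $\Sigma_\pm$ in $Q$ is the cap bounded by $\partial D_\mp$.

The next lemma is a standard sweepout argument; compare \cite{BS}.

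\begin{lem}\label{lem:sweep}
Let $H$ be a compact surface properly embedded in $(B_\pm\cup Q_\pm)\setminus K$. Then $H$ can be isotoped rel boundary so that no curve of $H\cap\Sigma_\pm$ bounds a disk in $H$. Consequently, $F\setminus K$ is incompressible in $S^3\setminus K$.
\end{lem}

\begin{proof}
We treat the upper side. Sweep out $B_+\cup Q_+$ by punctured spheres $S_t$, $0<t<1$, parallel to $\Sigma_+$. As $t\to 0$ they converge to the union of $F$ and an arc from $F$ to $\alpha_-$. As $t\to 1$ they converge to a tree that meets each strand of $\tau'_+$ once. Put $H$ in general position. Label a regular value $t$ \emph{up} if some curve of $H\cap S_t$ is in the disk set of $\tau'_+$, and \emph{down} if some curve is isotopic to $\partial D_-$.

Recall that $\partial D_-$ is disk-busting. For $t$ near $0$ the curves of $H\cap S_t$ miss $\partial D_-$, so $t$ is not labeled up. For $t$ near $1$ they bound disks above $S_t$, so $t$ is not labeled down. No value has both labels. The curves just before and just after a critical value can be realized disjointly, so the label cannot switch across a critical value. Hence some regular value $t$ has no label.

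Suppose that a curve of $H\cap S_t$ bounds a disk in $H$, and take an innermost such disk. Since $t$ has no label, the curve is trivial in $S_t$. By irreducibility of $S^3\setminus K$, an isotopy removes it and creates no new curves. Repeating this proves the first assertion.

If $H$ is a disk, it ends up in $Q_+$, where $F\setminus K$ is incompressible. This proves the second assertion.
\end{proof}

\begin{prop}\label{prop:torus}
Suppose that the exterior of $K$ contains an incompressible torus that is not boundary parallel. Then, for one of the two signs, $(B_\pm,\tau'_\pm)$ contains an incompressible annulus $H$ that is not boundary parallel, such that
\begin{itemize}
\item $\partial H$ misses $\partial D_\mp$ and some compressing disk of $\tau'_\pm$, and
\item some component of $\partial H$ is essential in $\Sigma_\pm$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Theta$ be the torus. Since $F\setminus K$ is incompressible, we can make the curves of $\Theta\cap F$ essential in $\Theta$. By Lemma \ref{lem:sweep}, we can then make the curves of $\Theta\cap(\Sigma_+\cup\Sigma_-)$ essential in $\Theta$. Among all positions with this last property, choose one with the fewest such curves.

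There is at least one curve, because the complements of $K$ in $B_+$, $Q$ and $B_-$ have free fundamental groups. So $\Theta$ is cut into incompressible annuli, and by minimality none is boundary parallel. Lemma \ref{lem:annuli}, applied in $B_\pm$ and in $Q$, shows that $\Theta\cap\Sigma_\pm$ misses a compressing disk of $\tau'_\pm$ and misses $\partial D_\mp$. It remains to show that the curves are not all peripheral.

Suppose that they are, and let $H$ be any of the annuli. By homology, the components of $\partial H$ encircle ends of the same strand. Hence they cobound an annulus $H'$ which either lies in a boundary sphere or is a tube along that strand, and $H\cup H'$ is a torus. This torus is compressible, since the fundamental group of the piece is free, and it does not lie in a ball. So it bounds a solid torus in the complement of $K$. The core of $H$ is a meridian of $K$ and generates $H_1(S^3\setminus K)$, so it is a longitude of the solid torus. Thus $H$ is parallel to $H'$. As $H$ is not boundary parallel, it is a tube along a strand.

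The innermost of these tubes close up to form a torus, which must be all of $\Theta$. So $\Theta$ bounds a regular neighborhood of $K$, a contradiction.
\end{proof}

\begin{prop}\label{prop:hyperbolic}
For every $m\geq 4$ and every odd prime $p$, the knot $K_{m,p}$ is hyperbolic.
\end{prop}

\begin{proof}
The group of a torus knot has two generators, so a torus knot has at most $p^2$ colorings. Thus $K_{m,p}$ is neither trivial nor a torus knot. By Thurston's theorem \cite{Thurston}, it suffices to rule out the annulus $H$ of Proposition \ref{prop:torus}. The disk-busting hypothesis holds by Proposition \ref{prop:family4} or Corollary \ref{cor:off}. Say that $H\subset B_+$ and $\partial H=q\cup q'$, with $q$ essential.

If $m=4$, then $q$ shows that $\partial D_-$ is within distance two of the disk set of $\tau'_+$. This contradicts Proposition \ref{prop:family4}.

Let $m\geq 5$. By Corollary \ref{cor:off}, we may assume that $q$ lies in $Y_+\cup Y_-$. Delete $\beta_+$, so that $H$ lies in a copy of the tangle in $P_+$. There $q$ is essential and misses $\partial Y_+$, which has distance at least three from the disk set. So $q$ crosses every compressing disk. In particular $H$ is still incompressible, and by Lemma \ref{lem:annuli} it is parallel to an annulus $H'$ in the boundary sphere.

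It follows that $q'$ is essential too, so we may assume that it also lies in $Y_+\cup Y_-$. The connected set $A$ then lies either inside or outside $H'$. It contains an endpoint of a strand of $\tau'_+\setminus\beta_+$, so it lies outside. Thus $\beta_+$ misses $H$ and has its ends outside $H'$, and so it misses the region between $H$ and $H'$. Hence $H$ is boundary parallel in $(B_+,\tau'_+)$, a contradiction.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:four}]
Fix $m\geq 4$. The knot $K_{m,p}$ is hyperbolic by Proposition \ref{prop:hyperbolic}. It has an $m$-bridge sphere and $p^m$ colorings, so its bridge number is exactly $m$. Since it has more than $p$ colorings, $p$ divides its determinant, which is a nonzero integer. So each knot type occurs for only finitely many $p$, and the knots $K_{m,p}$ represent infinitely many types.

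If $m=4$, the $4$-bridge sphere is keen weakly reducible by Proposition \ref{prop:keen}. If $m\geq 5$, then Propositions \ref{prop:family} and \ref{prop:spin} show that $K_{m,p}$ has a tight belted position with $b$ bridges for every $b\geq m$. By Proposition \ref{prop:keen}, each of these bridge spheres is keen weakly reducible.
\end{proof}

Keen weakly reducible bridge spheres are unperturbed and have contractible disk complexes \cite[Proposition 2.1 and Section 5]{PR}, so we obtain the following.

\begin{cor}\label{cor:lee}
For every $m\geq 5$ there are infinitely many hyperbolic knots of bridge number $m$, each of which has, for every $b>m$, a non-minimal $b$-bridge sphere that is unperturbed, weakly reducible and not topologically minimal.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Bachman} D. Bachman, \emph{Topological index theory for surfaces in 3-manifolds}, Geom. Topol. 14 (2010), 585--609.

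\bibitem{BS} D. Bachman and S. Schleimer, \emph{Distance and bridge position}, Pacific J. Math. 219 (2005), 221--235.

\bibitem{E} Q. E, \emph{On keen weakly reducible Heegaard splittings}, Topology Appl. 231 (2017), 128--135.

\bibitem{EZ} Q. E and Z. Zhang, \emph{On Heegaard splittings with finite many pairs of disjoint compression disks}, arXiv:2206.07415.

\bibitem{FS} M. Freedman and M. Scharlemann, \emph{Powell moves and the Goeritz group}, arXiv:1804.05909.

\bibitem{IS} K. Ichihara and T. Saito, \emph{Knots with arbitrarily high distance bridge decompositions}, Bull. Korean Math. Soc. 50 (2013), 1989--2000.

\bibitem{IJK} A. Ido, Y. Jang and T. Kobayashi, \emph{On keen bridge splittings of links}, arXiv:2401.09662.

\bibitem{Ivanov} N. V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{JKOT} Y. Jang, T. Kobayashi, M. Ozawa and K. Takao, \emph{A knot with destabilized bridge spheres of arbitrarily high bridge number}, J. Lond. Math. Soc. 93 (2016), 379--396.

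\bibitem{Kim} J. Kim, \emph{On the group action of $Mod(M,F)$ on the disk complex}, arXiv:1501.04798.

\bibitem{Lee} J. H. Lee, \emph{Unperturbed weakly reducible non-minimal bridge positions}, arXiv:2201.10153.

\bibitem{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem{MS} H. Masur and S. Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. 26 (2013), 1--62.

\bibitem{MSS} Y. Moriah, S. Schleimer and E. Sedgwick, \emph{Heegaard splittings of the form $H+nK$}, Comm. Anal. Geom. 14 (2006), 215--247.

\bibitem{Nogueira} J. M. Nogueira, \emph{Infinitely many meridional essential surfaces of bounded genus in hyperbolic knot exteriors}, arXiv:2109.09644.

\bibitem{PR} P. Pongtanapaisan and D. Rodman, \emph{On keen weakly reducible bridge spheres}, Algebr. Geom. Topol. 24 (2024), 4201--4235; arXiv:2009.11984.

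\bibitem{Thurston} W. P. Thurston, \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982), 357--381.

\end{thebibliography}

\end{document}
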